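\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false,colorlinks=true,
  linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lead}{lead}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

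\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Properly proximal linear groups]
{Properly Proximal Linear Groups\\
and an Obstruction Beyond Inner Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which finitely generated linear groups in characteristic zero
are properly proximal. As an application, we give an explicit ICC subgroup
of $\GL_5(\Q)$ that is not properly proximal and is not von Neumann
equivalent to any inner amenable group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Boutonnet, Ioana, and Peterson \cite{BIP} singled out the properly proximal
groups as a class to which boundary arguments for von Neumann algebras apply.
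The class contains the lattices in noncompact semisimple Lie groups. It
contains no inner amenable group, that is, no group with a
conjugation-invariant mean vanishing on finite sets. They asked whether every
group outside the class is inner amenable, and suspected that this is so for
finitely generated linear groups \cite[Question~1(c) and Section~4.3]{BIP}.

Both statements are now known to be false. Ishan, Peterson, and Ruth
\cite{IPR} showed that proper proximality is preserved by von Neumann
equivalence, a relation implied by both measure equivalence and
$W^*$-equivalence. They applied this to a group of Caprace that is not inner
amenable but is measure equivalent to a group with infinite center. Wang
\cite{Wang} then found ICC counterexamples with property $(T)$ in
$\SL_7(\Q)$, and Ma \cite{Ma} found a finitely generated one in
characteristic two.

These arguments still lead back to an inner amenable group. Ma's group
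contains Caprace's as a co-amenable subgroup, and Wang's proof uses a measure
equivalence between $\Z[1/p]^3\rtimes\SL_3(\Z)$ and a group with infinite
center. Two questions therefore remain. Which finitely generated linear groups
are properly proximal? And does inner amenability account for every failure,
once von Neumann equivalence and co-amenable subgroups are allowed? We answer
the first question in characteristic zero, and the second in the negative.

Let $\Gamma\leq\GL_n(K)$ be infinite and finitely generated, where $K$ is a
finitely generated field of characteristic zero. Proper proximality is a
commensurability invariant \cite[Proposition~1.6]{BIP}, so we may assume that
the Zariski closure $\bG$ of $\Gamma$ is connected. After a finite extension
of $K$, the composition factors of its Lie algebra $\fg$ are absolutely
irreducible. Take a Levi decomposition
\[
\fg=(\fs_1\oplus\dots\oplus\fs_r)\ltimes\fr
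\]
with each $\fs_j$ simple, and let $\fn_j$ be the ideal generated by $\fs_j$.
Write $\rho_j$ for the adjoint representation on $\fn_j$, and $\sigma_j$ for
the one on its quotient $\fn_j/(\fn_j\cap\fr)\cong\fs_j$. A \emph{local
embedding} is an embedding of $K$ into a local field. The index $j$ is
\emph{active} at a local embedding if $\sigma_j(\Gamma)$ is unbounded there.

\begin{theorem}\label{thm:main}
The group $\Gamma$ fails to be properly proximal if and only if it has an
infinite subset $X$ such that, for every $j$,
\begin{enumerate}
\item[(a)] $\rho_j(X)$ spans a finite-dimensional $\Q$-subspace of
$\End(\fn_j)$;
\item[(b)] $\rho_j(X)$ is bounded at every local embedding at which $j$ is
active.
\end{enumerate}
\end{theorem}

Over a number field (a) is automatic, and (b) involves finitely many places.
For comparison, Tucker-Drob's description of the inner amenable linear groups
\cite{TD} amounts here to the existence of an infinite set on which every
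$\rho_j$ is \emph{constant}. The gap between the two conditions is arithmetic,
as part (ii) of the next corollary shows. Part (i) extends the treatment of
groups with algebraic entries in \cite[Section~4.3]{BIP}.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be as above.
\begin{enumerate}
\item[(i)] If $\Gamma$ has no infinite solvable normal subgroup, then it is
properly proximal.
\item[(ii)] If each $\sigma_j(\Gamma)$ contains an element of transcendental
trace, then $\Gamma$ is properly proximal if and only if it is not inner
amenable.
\end{enumerate}
\end{corollary}

Condition (b) bounds the matrices $\rho_j(x)$ but not their inverses. It can
therefore be met by elements that \emph{contract} different ideals at
different places. This mechanism gives our second result. The block form of
the group is modeled on \cite{Cornulier,Wang}.

\begin{theorem}\label{thm:example}
Let $\Gamma\leq\GL_5(\Z[1/6])$ consist of the block matrices
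\[
\begin{pmatrix}
h_1&a&z\\
0&d&y\\
0&0&h_2
\end{pmatrix},
\qquad
h_1\in\SL_2(\Z[1/2]),\quad d\in2^{\Z}3^{\Z},\quad h_2\in\SL_2(\Z[1/3]),
\]
where $a,y,z$ have arbitrary entries in $\Z[1/6]$. Then $\Gamma$ is finitely
generated, ICC, and not properly proximal. If $\Lambda$ is $\Gamma$ or any
co-amenable subgroup of $\Gamma$, then $\Lambda$ is not von Neumann equivalent
to an inner amenable group, and $L\Lambda$ is not von Neumann equivalent to a
$\mathrm{II}_1$ factor with property Gamma.
\end{theorem}

To separate this group from the inner amenable ones, put
$\partial\Gamma=\beta\Gamma\setminus\Gamma$. A \emph{boundary mean} is a
left-invariant, finitely additive probability measure on the right-invariant
Borel subsets of $\partial\Gamma$. Every group that is not properly proximal
has one. The following refinement of the invariance theorem of \cite{IPR}
shows that inner amenability yields more.

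\begin{proposition}\label{prop:additive}
Let $\Gamma$ be a countable group. Suppose that $\Gamma$ is von Neumann
equivalent to an inner amenable group, or that $L\Gamma$ is von Neumann
equivalent to a $\mathrm{II}_1$ factor with property Gamma. Then $\Gamma$ has
a countably additive boundary mean.
\end{proposition}

For semisimple groups we use Furstenberg's lemma much as in \cite{BIP}. The
main new steps are Lemma~\ref{lem:layer}, which handles the radical, and the
averaging construction in Section~\ref{sec:sufficient}. We do not treat
positive characteristic, and we do not know whether a group as in
Theorem~\ref{thm:example} can have property $(T)$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Preliminaries}

Let $\bS(\Gamma)$ be the algebra of all $f\in\ell^\infty(\Gamma)$ with
$f(\,\cdot\,t)-f\in c_0(\Gamma)$ for every $t\in\Gamma$. By
\cite[Theorem~4.3]{BIP}, the following are equivalent: $\Gamma$ is not
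properly proximal; $\bS(\Gamma)/c_0(\Gamma)$ has a left-invariant state; the
right-invariant part of $C(\partial\Gamma)^{**}$ has a left-invariant state.
A state of the last kind restricts to a boundary mean.

Each $\fn_j$ is perfect. The sum $\fn=\sum_j\fn_j$ is the Lie algebra of the
last term $\bN$ of the derived series of $\bG$. The subgroup
$\Gamma_0=\Gamma\cap\bN$ is Zariski dense in $\bN$, and $\Gamma/\Gamma_0$ is
solvable. Let $R\subset K$ be a finitely generated ring containing the matrix
entries of $\Gamma$ on $\fn$ and on the $\fn_j$, in bases adapted to
composition series. Let $F$ be the number field of all algebraic elements of
$K$. Call $j$ \emph{algebraic} if $\tr\sigma_j(\Gamma)\subset F$, and
\emph{transcendental} otherwise. Let $\ft$ be the sum of the $\fn_j$ with $j$
transcendental. We use four standard facts.

\smallskip
(F1) If $\sigma_j(\Delta)$ is Zariski dense in $\sigma_j(\bG)$ for a subgroup
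$\Delta\leq\Gamma$, then it spans $\End(\fs_j)$. The entries of
$\sigma_j(\gamma)$, $\gamma\in\Delta$, are then fixed $K$-linear combinations
of traces $\tr\sigma_j(\gamma\gamma_l)$ with fixed $\gamma_l\in\Delta$. Hence
$\sigma_j(\Delta)$ is bounded at a local embedding exactly when its traces
have absolute value at most $\dim\fs_j$. In that case the normalizer of
$\Delta$ is also bounded on $\fs_j$, since it preserves a bounded spanning
subset of $\End(\fs_j)$ and has determinant one.

\smallskip
(F2) If $\fn_j$ acts nontrivially on a module $W$ for $\bN$ or $\bG$, then
$\fs_j$ is a subquotient of $\End(W)$. Indeed, the kernel of
$\fn_j\to\End(W)$ lies in $\fr$, since otherwise the image would be both
solvable and perfect.

\smallskip
(F3) A finitely generated group of matrices with algebraic eigenvalues spans a
finite-dimensional $\Q$-algebra, by Shirshov's theorem
\cite[Chapter~4]{Rowen}. This applies to a finitely generated subgroup of
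$\Gamma_0$ acting on a $\bG$-module annihilated by $\ft$. Indeed, the weights
of $\bN$ on such a module are rational combinations of roots of the $\fs_j$
with $j$ algebraic.

\smallskip
(F4) There is a finite set $\mathcal W$ of discrete valuations of $K$, trivial
on $F$, such that a subset of $R$ has finite-dimensional $\Q$-span exactly
when it is bounded at each $w\in\mathcal W$. One takes the polar prime
divisors of the generators of $R$ on a normal projective model of $K$ over
$F$.

\begin{lemma}\label{lem:furstenberg}
Let $k$ be a local field and let $H\leq\GL(W)$ have connected Zariski closure,
where $W$ is a finite-dimensional $k$-space. Every $H$-invariant probability
measure on $\bP(W)$ gives positive mass to an invariant subspace on which $H$
is projectively bounded.

In particular, if $j$ is active at $K\to k$ and $W$ is a $\bG$-module over
$k$, then every $\Gamma$-invariant probability measure on $\bP(W)$ is carried
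by the vectors annihilated by $\fn_j$.
\end{lemma}

\begin{proof}
Take a subspace of minimal dimension among those of positive mass. Its
translates have equal mass and null pairwise intersections. So there are
finitely many of them, and by connectedness only one. Its proper subspaces are
null, so $H$ is projectively bounded on it by Furstenberg's lemma
\cite[Corollary~3.2.2]{Zimmer}. For the second assertion, apply this to the
part of the measure outside the annihilated vectors and use (F2).
\end{proof}

We give the embeddings $K\to k$ the topology of pointwise convergence. A
\emph{random embedding} is a Borel probability measure on this space, for some
local field $k$. The next lemma is a probabilistic relative of the discrete
embeddability theorem of \cite{GHW}.

\begin{lemma}\label{lem:embeddings}
The following hold for some constant $c>0$.
\begin{enumerate}
\item[(i)] For each place $v$ of $F$ there is a random embedding inducing $v$
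under which every nonzero element of $K\otimes_FF_v$ has nonzero image with
probability at least $c$.
\item[(ii)] There is an integer $m\geq1$ such that, for every
finite-dimensional $\Q$-subspace $E\subset K$, the set $E\cap R$ lies in a
finitely generated $\Z[1/m]$-module.
\item[(iii)] For each transcendental $j$ there are finitely many random
embeddings, at which $j$ is almost surely active, with the following property.
For every $M$, all but finitely many $a\in R$ satisfy $\nu(|a|>M)\geq c$ for
one of these random embeddings $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_d)$ be a transcendence basis of $K$, let $F'$ be $\Q$ or
$F$, and put $q=[K:F'(y)]$. Given a place $v$ of $F'$, take a polydisc in
$(F'_v)^d$, or in $\C^d$ if $v$ is archimedean. Choose the value of $y$
uniformly in the polydisc, and then choose one of the $q$ extensions to $K$
uniformly. This defines a random embedding, because $F'_v$ has finitely many
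extensions of degree at most $q$. Let $(b_l)$ be a basis of $K$ over $F'(y)$,
with dual basis $(b_l^*)$ for the trace form. At a given value of $y$, the
$l$th coordinate of $a\in K$ is
\begin{equation}\label{eq:coordinates}
\sum_\iota\iota(a)\,\iota(b_l^*),
\end{equation}
where $\iota$ runs over the $q$ extensions. A nonzero element of
$K\otimes_FF_v$ has a coordinate that is a nonzero rational function. This
gives (i) with $c=1/q$.

Now take $F'=\Q$. The coordinates of the elements of $R$ lie in a ring
$R_0=\Z[1/m][y,1/f]$, with $f\in\Z[y]$ primitive and squarefree. Gauss's lemma
gives (ii).

For (iii), choose $y_1$ to be a transcendental trace of $\sigma_j$, and take
$f$ nonconstant. The index $j$ is active at a $p$-adic embedding with
$|y_1|>1$. It is also active at a complex embedding with $y_1\notin\R$,
because a bounded group preserving the Killing form has real traces. For
$p\mid m$ we use the polydisc $(p^{-1},0,\dots,0)+\Z_p^d$. At infinity we use
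a large polydisc, chosen below. The $b_l^*$ are bounded off a set of
arbitrarily small measure. So by \eqref{eq:coordinates} it suffices to prove
the assertion for $a\in R_0$, regarded as a function on these polydiscs.

For a polynomial $g$, let $\|g\|_v$ be the largest absolute value of its
coefficients. If $g\ne0$ has degree at most $\delta\geq1$, then
\begin{equation}\label{eq:remez}
\log|g|_v\geq\log\|g\|_v-C\delta
\quad\text{on at least half of the unit polydisc.}
\end{equation}
Indeed, the mean of $\log|g|_v$ is at least $\log\|g\|_v-C\delta$, as one sees
by factoring in one variable and inducting on $d$. Its supremum is at most
$\log\|g\|_v+C\delta$, so Markov's inequality applies. Here and below, $C$
denotes constants that depend neither on $a$ nor on the radii $\varrho$.

Write $a=g/f^s\ne0$ with $g\in\Z[1/m][y]$ and $s\geq0$ minimal. Put
\[
\delta=1+s+\deg g,
\qquad
h=\max_{v=\infty\text{ or }v\mid m}\log^+\|g\|_v.
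\]
Only finitely many $a$ have $\delta+h$ below a given bound. It is thus enough
to find a set of measure bounded below on which $\log|a|$ is at least a fixed
positive multiple of $\delta+h$. We may assume $\delta>1$. Fix a large
constant $A$.

If $h\geq A\delta$, apply \eqref{eq:remez} at a place attaining $h$. On half
of the unit polydisc, or of its $p$-adic translate above, we get
$\log|a|\geq h-C\delta\geq h/2$.

Suppose now that $h<A\delta$. Then the coefficients of $g$ have a common
denominator at most $\exp(C\delta)$. We work over $\C$ and distinguish two
cases.

If $2s\deg f\leq\deg g$, apply \eqref{eq:remez} to $g(\varrho y)$ with
$\varrho>1$. On half of the polydisc of radius $\varrho$ we get
$\log|a|\geq\frac12\deg g\cdot\log\varrho-C\delta$. Since
$\delta\leq C\deg g$, this exceeds $\delta$ for a fixed large $\varrho$.

Otherwise $s>0$ and $\delta\leq Cs$. Some irreducible factor $f_0$ of $f$ does
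not divide $g$. The resultant of $f_0$ and $g$, with respect to a variable
occurring in $f_0$, is a nonzero polynomial in the other variables. It has
degree at most $C\delta$ and a common denominator at most $\exp(C\delta)$.
Fix a closed polydisc on which the leading coefficient of $f_0$ does not
vanish. By \eqref{eq:remez}, the resultant has modulus at least
$\exp(-C\delta)$ somewhere in it. The product formula for the resultant now
gives a point $z$, in a fixed compact subset of $\{f=0\}$, with
$|g(z)|\geq\exp(-C\delta)$. Apply \eqref{eq:remez} to $g(z+\varrho y)$ with
$\varrho<1$. On half of the polydisc of radius $\varrho$ about $z$ we get
$\log|a|\geq-C\delta-s\log(C\varrho)$. This exceeds $\delta$ for a fixed small
$\varrho$.

At infinity we take one polydisc containing all those just used.
\end{proof}

We record two consequences of (i) and (ii). Let $E\subset K$ be
finite-dimensional over $\Q$. For each place $v$ of $\Q$, finitely many local
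embeddings above $v$ separate the points of $E\otimes\Q_v$. Hence
\begin{equation}\label{eq:finite}
\text{a subset of $E\cap R$ that is bounded at all local embeddings is finite.}
\end{equation}
Next, let $j$ be algebraic. By (F1), $\sigma_j(\Gamma)$ has finite-dimensional
$\Q$-span, and whether $j$ is active depends only on the induced place of $F$.
The set $\Sigma_j$ of active places is finite by (ii). It is nonempty by
\eqref{eq:finite}.

\subsection{Necessity}\label{sec:necessary}

Let $Y$ be either a compact set of embeddings into a local field, or a single
valuation from $\mathcal W$. Every element of $K$ is bounded on $Y$. Let
$\Omega$ be the compact space of ultrafilters of Borel subsets of
$\Gamma\times Y$. The group $\Gamma$ acts on it on both sides. Using fixed
bases, we measure a vector depending on $\gamma\in\Gamma$ by the absolute
value in the second coordinate. The terms bounded, $O$, and $o$ refer to
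limits along a point of $\Omega$.

\begin{lemma}\label{lem:layer}
Fix $j$ and an ideal $\mathfrak i$ of $\fg$. Let $\cE\subset\Omega$ be the set
of points along which all $\sigma_i(\gamma)$ and
$\Ad(\gamma^{-1})|_{\mathfrak i}$ are bounded, while $\rho_j(\gamma^{-1})$ is
unbounded. Then $\cE$ is a finite union of bi-invariant Baire sets $\cE'$ with
the following property. There are a $\bG$-module $Z$ and a map
$\zeta:\Gamma\to Z$ such that $\mathfrak i$ annihilates $Z$, no nonzero vector
of $Z$ is annihilated by $\fn_j$, and along every point of $\cE'$
\begin{equation}\label{eq:zeta}
\zeta(\gamma)\neq0,
\qquad
\zeta(g\gamma t)=g\,\zeta(\gamma)+o(\|\zeta(\gamma)\|)
\qquad(g,t\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Choose a composition series of the $\bG$-module $\fn_j$ through
$\fn_j\cap\fr$. Divide $\cE$ according to the first quotient $\fh$ of $\fn_j$
on which $\gamma^{-1}$ is unbounded. On each piece $\cE'$ we have an
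absolutely irreducible ideal $V\subset\fh$ such that $\gamma^{-1}$ is bounded
on $\fh/V$. This ideal comes from $\fr$, so it is abelian.

Put $b=\|\gamma|_V\|$. The kernel of $\bigoplus_i\sigma_i$ acts on $V$ by
scalars. The action of $\gamma$ on $\End(V)$ is therefore polynomial in the
$\sigma_i(\gamma)$, and hence bounded. This means that
$\|\gamma^{-1}|_V\|=O(1/b)$.

Fix a linear projection $P:\fh\to V$, and consider its orbit
\[
\eta(\gamma)=\gamma\cdot P=\gamma P\gamma^{-1}
\]
in the $\bG$-module $\Hom(\fh,V)$. The map
$P\gamma^{-1}=\gamma^{-1}|_V\circ\eta(\gamma)$ is unbounded, so
$b=o(\|\eta(\gamma)\|)$. On the other hand,
\begin{equation}\label{eq:small}
\|\gamma\cdot Q\|=O(b)
\quad\text{for every bounded multilinear map $Q$ from $\fh/V$ to $V$.}
\end{equation}
Taking $Q=t\cdot P-P$ gives $\eta(g\gamma t)=g\cdot\eta(\gamma)+O(b)$.

For $\theta\in\Hom(\fh,V)$, put
\[
D\theta(x,y)=[x,\theta y]+[\theta x,y]-\theta[x,y].
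\]
Let $Z$ be the submodule of all $\theta$ with $D\theta=0$ and
$\mathfrak i\cdot\theta=0$. Since $V$ is an abelian ideal, $DP$ vanishes when
either argument lies in $V$. So $D\eta(\gamma)=\gamma\cdot DP=O(b)$ by
\eqref{eq:small}. For $x\in\mathfrak i$, we have likewise
\[
x\cdot\eta(\gamma)
=\gamma\cdot\bigl((\Ad(\gamma^{-1})x)\cdot P\bigr)=O(b),
\]
because $x'\cdot P$ vanishes on $V$ for all $x'\in\fg$. Thus $\eta(\gamma)$ is
within $O(b)$ of its image $\zeta(\gamma)$ under a fixed linear projection
onto $Z$. This proves \eqref{eq:zeta}.

Finally, suppose that $\fn_j$ annihilates $\theta\in Z$, so that
$\theta[x,y]=[x,\theta y]$ for all $x,y\in\fh$. Then $D\theta=0$ gives
$[\theta x,y]=0$ for all $x,y$. Hence $\theta$ vanishes on $[\fh,\fh]=\fh$.
\end{proof}

For the rest of this subsection, fix a boundary mean $\mu$. The phrase
``almost every'' refers to $\mu$, and we discard only finitely many null sets.

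\begin{proposition}\label{prop:local}
Let $\nu$ be a random embedding at which $j$ is almost surely active, and put
\[
u_\nu(\omega)=\inf_M\ \lim_{\gamma\to\omega}
\nu\bigl(\|\rho_j(\gamma^{-1})\|>M\bigr),
\qquad\omega\in\partial\Gamma.
\]
Then $\int u_\nu\,d\mu=0$.
\end{proposition}

\begin{proof}
By inner regularity, we may assume that $\nu$ is carried by a compact set $Y$
on which the set of active indices is constant. Each
$\omega\in\partial\Gamma$ defines a Radon measure
$\omega_\nu=\lim_{\gamma\to\omega}\delta_\gamma\otimes\nu$ on $\Omega$. The
formula
\[
\tilde\mu(\cE)=\int\omega_\nu(\cE)\,d\mu(\omega)
\]
defines a left-invariant, finitely additive probability measure on the
right-invariant Baire subsets of $\Omega$. We must show that the set on which
$\rho_j(\gamma^{-1})$ is unbounded is $\tilde\mu$-null.

Every point of $\Omega$ has a limit $\iota\in Y$. Given a $\bG$-module with a
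basis, let $\Gamma$ act on $Y\times\bP(k^D)$ by
$g(\iota,x)=(\iota,\iota(g)x)$. Suppose that a bi-invariant Baire set of
positive mass has a right-invariant, left-equivariant Baire map into a closed
invariant set $Y\times Q$. Pushing $\tilde\mu$ forward and disintegrating over
$Y$, we obtain some $\iota\in Y$ for which $Q$ carries an
$\iota(\Gamma)$-invariant probability measure. We apply this twice.

First, every $\sigma_i(\gamma)$ is bounded $\tilde\mu$-almost everywhere. For
inactive $i$ this follows from (F1). Let $i$ be active. Where
$\sigma_i(\gamma)$ is unbounded, its projective limit is a nonzero singular
matrix. The image of this matrix is right-invariant and left-equivariant. It
lies in one of finitely many Grassmannians of proper nonzero subspaces of
$\fs_i$. These have no $\fn_i$-fixed points, so by
Lemma~\ref{lem:furstenberg} they carry no invariant measure.

Second, apply Lemma~\ref{lem:layer} with $\mathfrak i=0$. By \eqref{eq:zeta},
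the projective limit of $\zeta(\gamma)$ is right-invariant and
left-equivariant on $\cE'$. By Lemma~\ref{lem:furstenberg}, the projective
space of $Z$ carries no invariant measure at any $\iota\in Y$. Hence each
$\cE'$ is null.
\end{proof}

Let $j$ be transcendental. If $\rho_j(\gamma^{-1})$ is not eventually constant
along $\omega$, then one of its entries leaves every finite subset of $R$.
Lemma~\ref{lem:embeddings}(iii) then gives $u_\nu(\omega)\geq c$ for one of
finitely many $\nu$. By Proposition~\ref{prop:local},
\begin{equation}\label{eq:transcendental}
\Ad(\gamma^{-1})|_{\ft}\text{ is eventually constant along almost every }\omega.
\end{equation}

\begin{proposition}\label{prop:degree}
Let $j$ be algebraic and $w\in\mathcal W$. Then $\rho_j(\gamma^{-1})$ is
bounded at $w$ along almost every $\omega$.
\end{proposition}

\begin{proof}
Almost everywhere, all $\sigma_i(\gamma)$ are bounded at $w$. This follows
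from (F1) for algebraic $i$ and from \eqref{eq:transcendental} for
transcendental $i$. Apply Lemma~\ref{lem:layer} with $Y=\{w\}$ and
$\mathfrak i=\ft$. We must show that each $\cE'$ is null. We will pass from
the valuation $w$ to an active place $v\in\Sigma_j$ by taking leading
coefficients.

By (F1), $\sigma_j(\Gamma_0)$ is unbounded at $v$. Choose a finitely generated
subgroup $H\leq\Gamma_0$ that is Zariski dense in $\bN$ and has $\sigma_j(H)$
unbounded at $v$. By (F3), the $F$-span $A$ of $H$ in $\End(Z)$ is a
finite-dimensional algebra. After replacing $H$ by a finite-index subgroup,
and $A$ by its span, the Zariski closure of $H$ in the $F$-group $A^\times$ is
connected. By (F1) again, there is $h\in[H,H]$ with
$|\tr\sigma_j(h)|_v>\dim\fs_j$.

In $A_v=A\otimes_FF_v$, let $e$ be the spectral idempotent of $h$ for the
eigenvalues of absolute value different from one. Put $J=A_veA_v$, so that
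$J^2=J$. Let $I$ be the sum of $\dim Z$ copies of the dual $J^*$. It is a left
$A_v$-module under $(a\phi)(b)=\phi(ba)$.

There is no $H$-invariant probability measure on $\bP(I)$. Otherwise,
Lemma~\ref{lem:furstenberg} gives a submodule $W\ne0$ on which $H$ is
projectively bounded. Since $h$ has determinant one on $W$, its eigenvalues
there have absolute value one. So $eW=0$, and hence $JW=0$. The components of
the elements of $W$ then vanish on $J^2=J$, a contradiction.

Define a $K$-linear map
\[
\kappa:Z\longrightarrow\Hom_{F_v}(J,F_v\otimes_FZ)\cong I\otimes_FK,
\qquad
\kappa(z)(b)=b(1\otimes z).
\]
It is $H$-equivariant, where $H$ acts on the target through $I$. It is also
injective. Indeed, its kernel is $H$-invariant and hence $\bN$-invariant. The
idempotent $e$ annihilates the kernel, so the eigenvalues of $h$ on it have
absolute value one at $v$. If the kernel were nonzero, then $\fn_j$ would act
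nontrivially on it. By (F2) the eigenvalues of $\sigma_j(h)$ would have
absolute value one, contrary to the choice of $h$.

For each $l\in\Z$, choose $F$-linear functionals
$\lambda_{l,1},\lambda_{l,2},\dots$ on $\{w\geq l\}\subset K$ with common
kernel $\{w>l\}$. Given $0\ne u\in I\otimes_FK$, take the largest $l$ with
$u\in I\otimes_F\{w\geq l\}$. Let $\lead(u)\in I$ be the first nonzero vector
among the $(\mathrm{id}\otimes\lambda_{l,i})(u)$. The map $\lead$ commutes
with $H$, and it is unchanged by adding terms of higher valuation. By
\eqref{eq:zeta}, the map
\[
\cE'\longrightarrow\bP(I),
\qquad
\omega\longmapsto\lim_{\gamma\to\omega}
\bigl[\lead(\kappa\zeta(\gamma))\bigr],
\]
is right-invariant and $H$-equivariant. Hence $\cE'$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Suppose that $\Gamma$ is not properly proximal, so that a boundary mean $\mu$
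exists. Let $j$ be algebraic. By Proposition~\ref{prop:degree} and (F4), along
almost every $\omega$ the matrix $\rho_j(\gamma^{-1})$ eventually lies in a
finite-dimensional $F$-subspace $E_j$, which may depend on $\omega$.

For $v\in\Sigma_j$, let $\nu$ be given by Lemma~\ref{lem:embeddings}(i). If
$\rho_j(\gamma^{-1})$ is unbounded in $E_j\otimes_FF_v$, then after rescaling
it converges to a nonzero element of that space. This gives
$u_\nu(\omega)\geq c$, which happens only on a null set by
Proposition~\ref{prop:local}.

Choose $\omega$ outside these finitely many null sets and satisfying
\eqref{eq:transcendental}. It contains an infinite set $X_0$ with two
properties. For transcendental $j$, the set $\rho_j(X_0^{-1})$ is a single
matrix. For algebraic $j$, it lies in $E_j$ and is bounded in
$E_j\otimes_FF_v$ for all $v\in\Sigma_j$. So $X=X_0^{-1}$ satisfies (a) and
(b).
\end{proof}

\subsection{Sufficiency}\label{sec:sufficient}

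\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
We change notation and assume that $X^{-1}$ satisfies (a) and (b). We may pass
to an infinite subset of $X$, and we may multiply $X$ on the right by a fixed
element. By Selberg's lemma, we may also assume that $\Gamma$ is torsion-free.

\smallskip
\noindent\emph{Step 1: reduction to the radical.}
For transcendental $j$, the set $\rho_j(X^{-1})$ is finite. Otherwise,
Lemma~\ref{lem:embeddings}(iii) and Fatou's lemma give an active embedding at
which it is unbounded. For algebraic $j$, the set $\sigma_j(X^{-1})$ is
bounded at both the active and the inactive embeddings, so it is finite by
\eqref{eq:finite}. The solvable radical $\mathbf R$ of $\bG$ has finite index
in $\bigcap_j\ker\sigma_j$. We may therefore assume that
\begin{equation}\label{eq:radical}
X\subset\Gamma\cap\mathbf R
\quad\text{and}\quad
X\text{ acts trivially on }\ft.
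\end{equation}

The kernel of the action of $\Gamma$ on $\fn$ commutes with $\Gamma_0$, and
$\Gamma/\Gamma_0$ is amenable. If this kernel is infinite, it thus carries a
conjugation-invariant mean vanishing on finite sets. Then $\Gamma$ is inner
amenable, and we are done by \cite[Proposition~4.11]{BIP}. So we assume that
the kernel is trivial, and regard $\Gamma$ as a subgroup of $\GL(\fn)$.

The group $\mathbf R$ acts on each composition factor of $\fn$ by a character
$\chi$. By (a), the divisors of the units $\chi(x^{-1})\in R^\times$, $x\in X$,
are bounded below. They are supported on $\mathcal W$ and have degree zero, so
there are finitely many of them. Hence we may assume that
$\chi(X)\subset F^\times$ for all $\chi$. Then $X$ lies in the normal subgroup
$S$ of those elements of $\Gamma\cap\mathbf R$ that act trivially on $\ft$ and
have algebraic eigenvalues on $\fn$.

It suffices to find, for each finitely generated $H\leq\Gamma_0$, an
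$H$-invariant state on $\bS(\Gamma)/c_0(\Gamma)$. Compactness then gives a
$\Gamma_0$-invariant state, and amenability of $\Gamma/\Gamma_0$ gives a
$\Gamma$-invariant one. Fix such an $H$.

\smallskip
\noindent\emph{Step 2: a finite-dimensional algebra.}
The $K$-span of $S$ in $\End(\fn)$ is a $\bG$-module under conjugation, and
$\ft$ annihilates it. By (a) and (F3), the $H$-conjugates of the elements of
$X^{-1}$ span a finite-dimensional $\Q$-space. Finitely many of these
conjugates span it. So, by (F3) again, it generates a finite-dimensional
$H$-invariant $\Q$-algebra $B$.

The group $T=S\cap B$ contains $X$. Its unipotent elements form a subgroup $U$
containing $[T,T]$ and $[H,T]$. Let $\Sigma$ consist of $\infty$ and the
primes dividing the integer $m$ of Lemma~\ref{lem:embeddings}(ii), and put
$B_v=B\otimes\Q_v$. Then $T$ is discrete in $\prod_{v\in\Sigma}B_v^\times$.

For each $v\in\Sigma$, choose finitely many local embeddings
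$\iota:K\to k_\iota$ above $v$ that separate the points of $B_v$. Let
$\mathbf H_v$ be the Zariski closure over $\Q_v$ of $H$ in
$\prod_\iota\bG(k_\iota)$. It acts on $B_v$ by conjugation, and we write this
action as $b(x)$. Consider the normal algebraic subgroups of $\mathbf H_v$
such that $H$ has amenable closure in the $\Q_v$-points of the quotient. They
are closed under intersection, so there is a smallest one, $\mathbf M_v$. Put
\[
N=\prod_{v\in\Sigma}\mathbf M_v(\Q_v),
\qquad
L=\overline{HN}\leq\prod_{v\in\Sigma}\mathbf H_v(\Q_v).
\]
Then $L/N$ is amenable. We claim that
\begin{equation}\label{eq:bounded}
\{x^{-1}n(x):x\in X\}\text{ is relatively compact in }
\prod_{v\in\Sigma}B_v^\times
\qquad(n\in N).
\end{equation}

To see this, let $\bN_\iota$ be the connected normal subgroup of $\bG$ whose
Lie algebra $\fn_\iota$ is the sum of the $\fn_j$ active at $\iota$. The
closure of $\Gamma$ in $(\bG/\bN_\iota)(k_\iota)$ is solvable-by-compact.
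Hence $\mathbf M_v(\Q_v)\subset\prod_\iota\bN_\iota(k_\iota)$. The operators
$a$ on $\fn\otimes k_\iota$ for which $\{x^{-1}ax:x\in X\}$ is bounded form a
unital algebra. By (b), this algebra contains $\operatorname{ad}(\fn_\iota)$.
It therefore contains the image of $\bN_\iota(k_\iota)$. So both
$x^{-1}nxn^{-1}$ and its inverse are bounded, which proves \eqref{eq:bounded}.

\smallskip
\noindent\emph{Step 3: an $L$-invariant group containing $T$ cocompactly.}
Let $\mathbf U\subset\mathbf T$ be the Zariski closures of $U\subset T$ in the
$\Q$-group $B^\times$. Put $U_\infty=\mathbf U(\R)$. For a prime $p\in\Sigma$,
let $U_p$ be the closure of $U$ in $\mathbf U(\Q_p)$. Put
\[
\widehat U=\prod_{v\in\Sigma}U_v,
\qquad
\widehat T=T\widehat U.
\]
The group $U$ is dense in $\prod_pU_p$. Indeed, by the Chinese remainder
theorem, the closure of $\langle u\rangle$ contains $(\exp(t_p\log u))_p$ for
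all $t_p\in\Z_p$. A finitely generated Zariski dense subgroup of $U$ is
commensurable with $\mathbf U(\Z)$ \cite[Chapter~II]{Raghunathan}. It is thus
cocompact in $\mathbf U(\R)$, and has compact open closure in
$\prod_p\mathbf U(\Q_p)$. It follows that $\widehat U=UQ$ for a compact set
$Q$. In particular, $\widehat T=TQ$ is a closed subgroup.

We show that $n(y)\in yU_v$ for $n\in\mathbf M_v(\Q_v)$ and $y\in TU_v$. The
$H$-orbit of $y$ lies in $yU_v$. For $v=\infty$ this coset is Zariski closed,
and the assertion follows.

For $v=p$, consider the largest divisible subgroup of the nilpotent group
$U_p$. Its closure is again divisible, so it equals $\mathbf D(\Q_p)$ for an
algebraic subgroup $\mathbf D$, which is invariant under $T$ and $H$. The
quotient $U_p/\mathbf D(\Q_p)$ is compact. Otherwise, take $u_i\to\infty$ in
it and $l_i\to\infty$ such that, along a subsequence,
$p^{l_i}\log u_i\to\xi\neq0$. The quotient then contains $\exp(\Q_p\xi)$,
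contrary to maximality.

Consequently, the $H$-orbit of $y$ is bounded in
$(\mathbf T/\mathbf D)(\Q_p)$. Embed the affine variety $\mathbf T/\mathbf D$
equivariantly in a linear representation of $\mathbf H_p$. The group $H$ acts
boundedly on the span of this orbit, so $\mathbf M_p$ acts trivially on it.
Hence $n(y)\in y\mathbf D(\Q_p)\subset yU_p$, as asserted.

Thus both $H$ and $N$ preserve the closed group $\widehat T$, and so does $L$.

\smallskip
\noindent\emph{Step 4: averaging.}
Choose a Borel map $\pi:\widehat T\to T$ with $\pi(y)^{-1}y\in Q$. For
$f\in\bS(\Gamma)$ and $x\in X$, define $f_x\in L^\infty(L)$ by
\[
f_x(b)=f\bigl(\pi(b(x))\bigr).
\]
Fix $b\in L$, $n\in N$, and $h\in H$, and let $x\to\infty$ in $X$. Then
$\pi(b(x))\to\infty$. By \eqref{eq:bounded} and the discreteness of $T$, the
element $\pi(b(x))^{-1}\pi((bn)(x))$ stays in a finite set. So does
$(h\,\pi(b(x)))^{-1}\pi((hb)(x))$. Therefore
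\[
f_x(bn)-f_x(b)\longrightarrow0,
\qquad
f_x(hb)-f\bigl(h\,\pi(b(x))\bigr)\longrightarrow0.
\]
Since $X$ is countable, dominated convergence shows that both limits hold
weak$^*$ in $L^\infty(L)$. The weak$^*$ limit of $f_x$ along a free
ultrafilter on $X$ thus defines a positive, unital, $H$-equivariant map
\[
\bS(\Gamma)/c_0(\Gamma)\longrightarrow L^\infty(L/N).
\]
Composing it with a left-invariant mean on $L/N$ gives the required state.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $\Gamma$ is not properly proximal. Theorem~\ref{thm:main} and
Step~1 give an infinite set $X$ satisfying \eqref{eq:radical}. So the solvable
normal subgroup $\Gamma\cap\mathbf R$ is infinite, which proves (i). In (ii)
we have $\ft=\fn$, so the action on $\fn$ has infinite kernel. As in Step~1,
$\Gamma$ is then inner amenable. The converse is
\cite[Proposition~4.11]{BIP}.
\end{proof}

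\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We first recall the definitions from \cite{IPR}. A \emph{fundamental domain}
for an action of $\Gamma$ on a von Neumann algebra $\cM$ is a projection $p$
whose translates $p_\gamma$ sum to one. Two groups are von Neumann equivalent
if they have commuting trace-preserving actions on a semifinite algebra
$(\cM,\Tr)$, each with a fundamental domain of finite trace. Two finite
algebras $M$ and $N$ are von Neumann equivalent if some semifinite $\cM$
contains commuting copies of $M$ and $N^{\mathrm{op}}$, together with
intermediate standard representations $\bB(L^2M)$ and $\bB(L^2N)$ whose
finite-rank projections are finite in $\cM$.

If $p$ and $p'$ are fundamental domains for a trace-preserving action and
$x\in\cM^\Gamma$, then
\begin{equation}\label{eq:domains}
\|xp\|_2^2
=\sum_\gamma\|p'_\gamma xp\|_2^2
=\sum_\gamma\|p'xp_{\gamma^{-1}}\|_2^2
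=\|p'x\|_2^2.
\end{equation}
In particular, $\|xp\|_2=\|x^*p\|_2$, and this number does not depend on $p$.

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
In both cases we will have a trace-preserving action of $\Gamma$ on
$(\cM,\Tr)$ with a fundamental domain $p$ of finite trace. We will also have a
commuting trace-preserving action $\alpha$ of a group $L$, and a mean $m$ on
$L$. The map $\Psi(x)=\int\alpha_\lambda^{-1}(x)\,dm(\lambda)$ is unital,
completely positive, and $\Gamma$-equivariant. We need three properties:
\begin{enumerate}
\item $\Psi(p)=0$;
\item $\Psi$ commutes with $\alpha_s$ for every $s\in L$;
\item $\cM^L$ has a $\Gamma$-invariant normal state.
\end{enumerate}

In the first case, $L$ is the inner amenable group and $m$ witnesses its inner
amenability. This gives (2). For any fundamental domain $q$ of $L$ of finite
trace, $\sum_\lambda\Tr(\alpha_\lambda^{-1}(p)q)=\Tr(p)<\infty$. So
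$\Tr(\Psi(p)q)=0$ for all such $q$, which gives (1). By \eqref{eq:domains},
the functional $\Tr(\,\cdot\,q)$ on $\cM^L$ does not depend on $q$. This gives
(3).

In the second case, let $N\subset\cM$ denote the copy of the factor with
property Gamma that commutes with $L\Gamma$. The groups $\Gamma$ and
$L=\mathcal U(N)$ act by conjugation, and $p\in\bB(\ell^2\Gamma)$ is the
projection onto $\C\delta_e$. After cutting by a central projection, we may
choose $\Tr$ to be finite on the finite-rank projections of both standard
representations. Let $m$ be a limit point of a weakly null, asymptotically
central net of unitaries in $N$. Centrality gives (2). The normal functional
$\Tr(p\,\cdot\,)$ on $\bB(L^2N)$ is given by a trace-class operator. Hence
$\Tr(\lambda^*p\lambda e)\to0$ along the net for every finite-rank projection
$e\in\bB(L^2N)$, which gives (1). Finally,
$\cM=\bB(L^2N)\,\overline\otimes\,P$ where $P$ has a finite trace. So
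$\cM^L=N^{\mathrm{op}}\,\overline\otimes\,P$ has a normal tracial state. This
algebra contains $L\Gamma$, which gives (3).

Now put $\theta(f)=\sum_\gamma f(\gamma)p_\gamma$ for
$f\in\ell^\infty(\Gamma)$. By (1), the equivariant map $\Phi=\Psi\circ\theta$
vanishes on $c_0(\Gamma)$. It is thus given by a countably additive,
$\cM$-valued positive measure on $\partial\Gamma$, also denoted by $\Phi$. We
claim that $\Phi(\cE)\in\cM^L$ for every right-invariant Borel set $\cE$.
Given the claim, composing $\Phi$ with the state in (3) finishes the proof.

Fix $s\in L$. Put $p'=\alpha_s(p)$ and
$\theta'(f)=\sum_\gamma f(\gamma)p'_\gamma$. By (2),
$\alpha_s\circ\Phi=\Psi\circ\theta'$. For $t\in\Gamma$ and a finite set
$\mathcal F\subset\Gamma$, define
\[
x_t(f)=\sum_\gamma f(\gamma)\,p'_\gamma p_{\gamma t},
\qquad
r=1-\sum_{t\in\mathcal F}x_t(1)\in\cM^\Gamma.
\]
Then $\|x_t(f)\|\leq\|f\|_\infty$, and direct multiplication gives
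\begin{equation}\label{eq:difference}
\theta'(f)-\theta(f)
=\theta'(f)\,r-r\,\theta(f)
+\sum_{t\in\mathcal F}x_t\bigl(f-f(\,\cdot\,t)\bigr).
\end{equation}
Also, $\|p'r\|_2=\|p'(1-\sum_{t\in\mathcal F}p_t)\|_2\to0$ as $\mathcal F$
increases to $\Gamma$.

Let $\xi\in L^2(\cM)$ be a finite sum of vectors $p_\gamma z$ with $z\in\cM$.
Such vectors are dense. Each $\alpha_\lambda(p_\gamma)$ is a fundamental
domain for $\Gamma$. So by \eqref{eq:domains}, both
$\|r\alpha_\lambda(\xi)\|_2$ and $\|r^*\alpha_\lambda(\xi)\|_2$ are at most
$C_\xi\|p'r\|_2$, uniformly in $\lambda$. Apply
$\langle\Psi(\,\cdot\,)\xi,\xi\rangle$ to \eqref{eq:difference}. The first two
terms on the right contribute at most
$2C_\xi\|\xi\|_2\|p'r\|_2\|f\|_\infty$.

By (1) and the Cauchy--Schwarz inequality, the bounded functional
$\nu_t(f)=\langle\Psi(x_t(f))\xi,\xi\rangle$ vanishes on $c_0(\Gamma)$, so it
is a complex measure on $\partial\Gamma$. Hence the measure
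$\langle(\alpha_s\Phi-\Phi)(\,\cdot\,)\xi,\xi\rangle$ is a limit in total
variation of the measures
$f\mapsto\sum_{t\in\mathcal F}\nu_t(f-f(\,\cdot\,t))$. These vanish on
right-invariant Borel sets, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The block-diagonal subgroup of $\Gamma$ is finitely generated. Together with
one elementary matrix in the $a$-block and one in the $y$-block, it generates
$\Gamma$: conjugation produces all $a$ and $y$, and commutators produce all
$z$. The Zariski closure $\bG$ is the connected group of all matrices of the
given shape with $\det h_1=\det h_2=1$. An element with finite conjugacy class
commutes with $\bG$, so it is a scalar $\pm1$. Since $d>0$, it is trivial.
Thus $\Gamma$ is ICC.

There are two simple factors. The ideal $\fn_1$ consists of the blocks
$h_1,a,z$, and the index $1$ is active exactly at the places $2$ and $\infty$.
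The ideal $\fn_2$ consists of the blocks $h_2,y,z$, and the index $2$ is
active exactly at $3$ and $\infty$. Let
\[
X=\bigl\{\operatorname{diag}(I_2,d,I_2):
d=3^l/2^i\in[1,2],\ i,l\geq0\bigr\}.
\]
This set is infinite. Conjugation by an element of $X$ multiplies $a$ by
$d^{-1}$, multiplies $y$ by $d$, and fixes the other blocks. The numbers
$d^{-1}$ are bounded at $2$ and $\infty$, and the numbers $d$ are bounded at
$3$ and $\infty$. By Theorem~\ref{thm:main}, $\Gamma$ is not properly
proximal.

Let $\Lambda\leq\Gamma$ be co-amenable. By Proposition~\ref{prop:additive}, it
remains to show that $\Lambda$ has no countably additive boundary mean.
Suppose that $\mu_\Lambda$ is one. Since
$\partial\Lambda\subset\partial\Gamma$, we may regard it as a
$\Lambda$-invariant measure on the right-invariant Borel subsets of
$\partial\Gamma$. Averaging its translates over an invariant mean on
$\Gamma/\Lambda$ gives a boundary mean for $\Gamma$, which agrees with
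$\mu_\Lambda$ on bi-invariant sets. Apply Proposition~\ref{prop:local} with
point masses $\nu$. Along $\mu_\Lambda$-almost every $\omega$, we find that
$\rho_1(\gamma^{-1})$ is bounded at $2$ and $\infty$, and that
$\rho_2(\gamma^{-1})$ is bounded at $3$ and $\infty$.

Fix such an $\omega$. The blocks $h_1$ and $h_2$ are bounded at every place,
so they are eventually constant. For $e\in\fn_1$, the matrix
$\gamma^{-1}e\gamma$ is obtained from $e\gamma$ by multiplying its only
nonzero block row by $h_1^{-1}$. It follows that $\gamma$ is bounded at $2$
and $\infty$. The same computation for the last block column and $e\in\fn_2$
shows that $\gamma^{-1}$ is bounded at $3$ and $\infty$.

We claim that $|d|_2\to0$ along $\omega$. Otherwise the exponent of $2$ in $d$
is bounded. As $d$ and $d^{-1}$ are bounded in $\R$, so is the exponent of
$3$. Then $\det\gamma=d$ is eventually constant, and $\gamma$ is bounded at
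$3$ as well. Being bounded at every place, $\gamma$ is eventually constant.
This is impossible because $\omega\in\partial\Gamma$.

Let $\Gamma$ act on row vectors $x\in\Q_2^2$ by
\[
\gamma\cdot x=(dx+y)h_2^{-1}.
\]
Since $h_2\in\SL_2(\Z_2)$, this map scales distances by $|d|_2$. The limit
$\xi(\omega)=\lim_{\gamma\to\omega}\gamma\cdot0$ exists, because $\gamma$ is
bounded at $2$. The map $\xi$ is left-equivariant, and by the claim it is
right-invariant. As $\mu_\Lambda$ is countably additive, $\xi_*\mu_\Lambda$ is
a $\Lambda$-invariant Borel probability measure on $\Q_2^2$.

The claim also shows that $\Lambda$ contains an element with $|d|_2<1$. This
element is a strict contraction, and its fixed point $x_0$ lies in $\Q^2$. The
measure $\xi_*\mu_\Lambda$ must then be the point mass at $x_0$, so $\Lambda$
fixes $x_0$. By co-amenability, $\Gamma$ has an invariant mean on the orbit
$\Gamma\cdot x_0\subset\Q^2\subset\bP^2(\R)$. This gives a probability measure
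on $\bP^2(\R)$ that is invariant under $\Z^2\rtimes\SL_2(\Z)$. The
translations force it onto the line at infinity, where $\SL_2(\Z)$ preserves
no probability measure. This contradiction completes the proof.
\end{proof}

\end{document}
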